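# Fully localized rogue waves on a nonzero background of the Davey–Stewartson II equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the focusing Davey–Stewartson II (DS II) equation that rise from a uniform wave train of any amplitude $a\ge0$ and return to it uniformly as $|x|+|y|+|t|\to\infty$. They are generated by an even-fold Darboux transformation (DT) with quaternion-valued eigenfunctions. The first-order wave is given in closed form, and its crest can exceed the background by any factor. At every order we prove smoothness for almost all parameters, a sharp $|t|^{-1/3}$ decay law, and a decomposition into explicit concentric rings. The zero-background rogue waves of Guo *et al.* belong to the case $a=0$.

---

***Introduction.*** The Peregrine soliton [1] is the standard model of a rogue wave (RW) for two reasons. It rides on a uniform wave train, and its deviation from that train vanishes in every direction of space-time. We call a two-dimensional (2D) wave *fully localized* if it tends to its background uniformly as $|x|+|y|+|t|\to\infty$.

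We seek such waves in the focusing DS II system [2],

$$
iu_t+u_{xx}-u_{yy}+(S-2|u|^2)u=0,\qquad S_{xx}+S_{yy}=4(|u|^2)_{xx},\tag{1}
$$

where $u$ is a wave envelope and $S$ is the mean field that it drives. The uniform (Stokes) wave train is $u=a$, $S=2a^2$.

Many exact solutions of Eq. (1) are known. On zero background there are simple and multi-pole lumps [3–5], which persist for all time. Guo *et al.* [6] found a fully localized RW on zero background by a two-fold DT. They displayed a second one, with two rings, and proposed that every even-fold DT of their type gives a RW.

On a background $a>0$, the known rational solutions consist of lumps [7,8] and of line RWs of unbounded extent [9]. In particular, the higher-order solutions of Guo, Kevrekidis and He [8] split into lumps of nonzero limiting height. The anomalous waves of Ref. [10] are periodic in space. For the DS I equation, transient lumps have been built on line solitons and on homoclinic or constant backgrounds [11], and rogue rings occur together with persistent lumps [12].

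To our knowledge, no fully localized RW of Eq. (1) has been found for $a>0$. In this Letter we construct such waves at every order and on every background. The proofs also cover $a=0$, where they establish the decay and ring structure of all even-fold solutions of Ref. [6]. They are given in the Supplemental Material, $S_1$–$S_4$.

***Analysis.*** It is convenient to write the Lax pair with quaternions, as is customary in surface theory [13]. We identify $i$ with $\mathrm{diag}(i,-i)$ and put

$$
\mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathbf k=i\mathbf j .
$$

Every $q\in\mathbb H$ has the form $q=q^\parallel+q^\perp\mathbf j$ with complex $q^\parallel,q^\perp$, and $\mathbf jz=\bar z\mathbf j$ for complex $z$. The Lax pair [14] becomes

$$
\Phi_y=i\Phi_x+u\mathbf j\Phi,\qquad \Phi_t=2i\Phi_{xx}+2u\mathbf j\Phi_x+V\Phi .\tag{2}
$$

For the seed $u=a$, $V=0$ and real $\lambda\neq0$, it is solved by

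$$
\Phi=e^{\lambda x}e^{\mathbf k\gamma}e^{i\mu(y+2\lambda t)},\qquad \mu=\lambda\sqrt{1+a^2/\lambda^2},\qquad \gamma=\tfrac12\arctan\frac a\lambda .\tag{3}
$$

Indeed, $\mu e^{2\mathbf k\gamma}=\lambda+a\mathbf k$ gives $\Phi_y=(\lambda i+a\mathbf j)\Phi$, and $\Phi_t=2\lambda\Phi_y$.

Fix a real $\lambda_0\ne0$ with $2\lambda_0^2\neq a^2$. Let $\eta=\lambda-\lambda_0$, and let $\mu_j,\gamma_j$ be the coefficients of $\eta^j$ in $\mu,\gamma$. We work in a moving frame, with

$$
y'=y+vt,\qquad v=4\lambda_0+\frac{2a^2}{\lambda_0},\qquad \zeta=x+i\mu_1y',\qquad \mu_1=\frac{\lambda_0}{\mu_0}.
$$

The eigenfunction (3) and this frame were used in Ref. [8], and the use of odd Taylor coefficients below comes from Ref. [6]. Two further ingredients are needed.

The first is the expansion parameter. The phase in Eq. (3) equals $\mu y'+\Omega t$, where $\Omega=(2\lambda-v)\mu$ satisfies $\Omega'(\lambda_0)=0$. We define a real analytic coordinate $\epsilon$ by

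$$
\Omega(\lambda)=\Omega(\lambda_0)+\sigma\epsilon^2,\qquad \eta=\epsilon+c\epsilon^2+\cdots .\tag{4}
$$

Since $\Omega'''(\lambda_0)=12a^2/\mu_0^3$, one finds

$$
\sigma=\frac{2\lambda_0^2-a^2}{\lambda_0\mu_0}\neq0,\qquad c=-\frac{a^2}{\mu_0^3\sigma}.
$$

The second ingredient is a right factor that does not commute with $i$:

$$
h=1+b,\qquad b=\sum_{m=1}^N b_m\epsilon^{2m-1},\qquad b_m\in\mathbb H,\qquad \beta:=b_1^\perp\ne0 .\tag{5}
$$

A complex-valued $h$ would give rational solutions, as in Ref. [8]. The condition $\beta\neq0$ is what makes the wave disappear at large times.

Let $\Phi_m$ be the coefficient of $\epsilon^{2m-1}$ in $\Phi h$, for $m=1,\dots,N$. Let $W$ be the $N\times N$ Wronskian matrix of these eigenfunctions in $x$. Wherever $W$ is invertible, there is a unique polynomial $P(\eta)=\eta^N+P_1\eta^{N-1}+\dots+P_N$, with quaternion coefficients, such that

$$
P(\eta)\,\Phi h\ \text{ contains no odd power of }\epsilon\text{ below }\epsilon^{2N}.\tag{6}
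$$

The $N$-fold DT ($S_1$) then yields the solution

$$
u=a-2iP_1^\perp,\qquad S=2a^2-8\,\partial_x\mathrm{Re}\,P_1 .\tag{7}
$$

To separate the oscillations, we set

$$
\theta=\mu_0(y+2\lambda_0t),\qquad g=e^{\mathbf k\gamma_0}e^{i\theta},\qquad \mathbf n=e^{-2i\theta}\mathbf k,\qquad p_j=g^{-1}P_jg .
$$

Equation (7) then reads

$$
u=a+2\,\mathrm{Im}(e^{2i\theta}p_1^\perp)-\frac{2i}{\mu_0}\Big[a\,\mathrm{Im}\,p_1^\parallel+\lambda_0\,\mathrm{Re}(e^{2i\theta}p_1^\perp)\Big].\tag{8}
$$

We begin with $N=2$, the first-order RW. Choose $s>0$ and $\lambda_0$ so that

$$
|\lambda_0|\ge\max(a,1/s),\qquad \lambda_0^2s\ge100a,\tag{9}
$$

and put $\hat s=s+\gamma_1=s-a/(2\mu_0^2)$. With $b_1=s\mathbf k$ and a suitable $b_2$, the solution is given by Eq. (8) with

$$
\begin{aligned}
p_1&=(G_1+2c)\,D^{-1}G_1,\qquad G_1=\zeta+s\mathbf k+\gamma_1\mathbf n,\\
D&=D_0+E-E_0+\tfrac13\big[(\hat s^3-s^3)\mathbf k+2c\hat s^2\big],\\
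D_0&=s^2\bar\zeta-\tfrac13\zeta^3+\big(\tfrac13s^2-\mathrm{Re}\,\zeta^2+2i\sigma t\big)s\mathbf k .
\end{aligned}\tag{10}
$$

Here $E$ is the quadratic polynomial in $x,y'$ given in Eq. (S3), and $E_0$ is its value at $x=y=t=0$. This solution has the following properties ($S_2$).

- It is smooth for all $(x,y,t)$ and fully localized. With $R^2=|\zeta|^2+s^2$,
$$
|u-a|\le\frac{14R^2}{\sqrt{R^6+36\sigma^2s^2t^2}} .\tag{11}
$$

- Its central value is exactly $u(0,0,0)=a+6/\hat s$. For example, $a=s=1$ and $\lambda_0=10$ give more than seven times the background. Conditions (9) allow arbitrarily small $s$, so the amplification is unbounded.

- For $a=0$ and $\lambda_0=-1$, it coincides up to sign, as a function of $(x,y',t)$, with the first-order RW of Ref. [6] with $s_0=s$.

We now turn to arbitrary even $N$, without the restrictions (9). Let $\rho=|\zeta|+|t|^{1/3}$. For $n=2,4,\dots,N$ and $l=(N-n)/2$, define

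$$
\Lambda_n=(-1)^{l+1}\frac{(2n-1)!!\,(2n-3)!!\;l!}{(N-1-l)!}\,\beta\,(2i\sigma t)^{n-1},\tag{12}
$$

$$
\Gamma_n=(2n-1)\,|\zeta|^{2n-2}\,\frac{\Lambda_n\mathbf j-\bar\zeta\,|\zeta|^{2n-2}}{|\zeta|^{4n-2}+|\Lambda_n|^2}.\tag{13}
$$

**Theorem.** *Let $a\ge0$, let $\lambda_0\neq0$ be real with $2\lambda_0^2\ne a^2$, and let $N\ge2$ be even.*

*(i) For every choice of $(b_1,\dots,b_N)$ with $\beta\ne0$, the matrix $W$ is invertible for all large $\rho$. Uniformly as $\rho\to\infty$,*

$$
p_1=\Gamma_2+\Gamma_4+\dots+\Gamma_N+o(1/\rho),\qquad S=2a^2+O(1/\rho^2).\tag{14}
$$

*Moreover, as $t\to\pm\infty$,*

$$
\sup_{x,y}|u|=a+\big(2+o(1)\big)\Big(\frac{N}{3|\sigma\beta t|}\Big)^{1/3}.\tag{15}
$$

*(ii) Let $\mathcal G\subset\mathbb H^N$ be the set of parameters with $\beta\neq0$ for which $W$ is invertible at every $(x,y,t)$. Then $\mathcal G$ is open and its complement has measure zero. For parameters in $\mathcal G$, Eq. (7) is a real-analytic solution of Eq. (1) on $\mathbb R^3$, and*

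$$
|u-a|\le\frac{C}{1+|x|+|y'|+|t|^{1/3}}.\tag{16}
$$

*(iii) As the parameters range over $\mathcal G$, the values $u(0,0,0)$ are dense in $\mathbb C$. In particular, arbitrarily high crests occur for each fixed $a$, $\lambda_0$ and $N$.*

By Eq. (14), the wave consists at large $|t|$ of $N/2$ concentric elliptical rings. The envelope $|\Gamma_n^\perp|$ of ring $n$ is largest on

$$
|\zeta|=\Big(\sqrt{1-1/n}\;|\Lambda_n|\Big)^{1/(2n-1)}\propto|t|^{(n-1)/(2n-1)} .
$$

The rings contract for $t<0$ and expand for $t>0$, with exponents $1/3,\,3/7,\,5/11,\dots$. The innermost ring is the highest. It gives Eq. (15), which shows that the time exponent in Eq. (16) is sharp.

For $a=0$, the eigenfunction of Ref. [6] is the first column of $\Phi e^{-\mathbf ks_0\eta}$ times a constant quaternion. It therefore corresponds to $b=-\mathbf k\tan(s_0\epsilon)$, truncated at order $2N$, and part (i) applies to every even-fold solution of that paper. For $N=2$ we recover the radius $(6\sqrt2s_0|t|)^{1/3}$ and the intensity $4(3s_0|t|)^{-2/3}$ reported there.

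***Conclusions.*** The focusing DS II equation supports fully localized RWs of every order on every uniform wave train. They share both defining features of the Peregrine soliton, while their height is a free parameter. The family connects them to the zero-background waves of Ref. [6].

Three qualifications apply. For $a>0$ the solutions are semi-rational, since they depend on $e^{2i\theta}$. The wavenumber $2|\mu_0|$ of this oscillation lies outside the modulationally unstable disc of radius $2a$, and we make no claim about stability. Finally, global smoothness for $N\ge4$ is proved for almost all parameters. For the particular values used in Ref. [6], we prove it only outside a bounded region of space-time.

---

## Supplemental Material

### $S_1$. The Darboux transformation

The argument is the standard one [14], included to fix signs. Write $\partial=\partial_x$ and

$$
\mathcal A=i\partial+u\mathbf j,\qquad \mathcal B=2i\partial^2+2u\mathbf j\partial+V .
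$$

Expanding $[\partial_y-\mathcal A,\partial_t-\mathcal B]=0$ gives $V^\perp=u_x-iu_y$ and

$$
iu_t+u_{xx}-u_{yy}+2(\mathrm{Im}V^\parallel)u=0,\qquad (\partial_x+i\partial_y)V^\parallel=i(\partial_x-i\partial_y)|u|^2 .
$$

Apply $\partial_x-i\partial_y$ to the last equation and take imaginary parts. This yields Eq. (1) with $S=2\,\mathrm{Im}V^\parallel+2|u|^2$.

Let $\mathcal A_0,\mathcal B_0$ be the operators of the seed. Where $W$ is invertible, let $T=\partial^N+T_1\partial^{N-1}+T_2\partial^{N-2}+\cdots$ be the operator that annihilates $\Phi_1,\dots,\Phi_N$. Define $u$ and $V$ by

$$
u\mathbf j=a\mathbf j-[i,T_1],\qquad V=-2[i,T_2]-4i\,\partial_xT_1-2u\mathbf jT_1+2aT_1\mathbf j .
$$

With these choices, $T_y-\mathcal AT+T\mathcal A_0$ and $T_t-\mathcal BT+T\mathcal B_0$ have order less than $N$. Both annihilate every $\Phi_m$, so both vanish. Hence $[\partial_y-\mathcal A,\partial_t-\mathcal B]\,T=0$. Since $T$ is monic, the commutator itself vanishes.

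The definitions give

$$
u=a-2iT_1^\perp,\qquad V^\parallel=-4i\,\partial_xT_1^\parallel-i(|u|^2-a^2),
$$

and therefore $S=2a^2-8\partial_x\mathrm{Re}\,T_1$. Because $\Phi_x=\lambda\Phi$, condition (6) says that $T=P(\partial-\lambda_0)$. Thus $T_1=P_1-N\lambda_0$, which proves Eq. (7).

Equation (8) follows because conjugation by $e^{\mathbf k\gamma_0}$ fixes $\mathbf k$ and acts by

$$
i\mapsto(\lambda_0i+a\mathbf j)/\mu_0,\qquad \mathbf j\mapsto(\lambda_0\mathbf j-ai)/\mu_0 .
$$

We record three facts for later use.

1. $W$ is singular exactly when a nonzero polynomial of degree less than $N$ satisfies (6).
2. Condition (6) is unchanged when $h$ is multiplied on the right by an invertible even series in $\epsilon$. So any series $h=h_e+h_o$ with $h(0)=1$ is equivalent to the form (5), with $b=h_oh_e^{-1}$. The subscripts denote even and odd parts in $\epsilon$.
3. By Eq. (4),
$$
\Phi=e^{\lambda_0x}\,g\,F\,e^{i\sigma t\epsilon^2},\qquad F=e^{\eta x}\,e^{\mathbf n(\gamma-\gamma_0)}\,e^{i(\mu-\mu_0)y'} .\tag{S1}
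$$

### $S_2$. The first-order wave

By fact 2 we may take $h=1+s\mathbf k\eta+B\eta^3$ with $B\in\mathbb H$. Write $G=Fe^{i\sigma t\epsilon^2}h=1+G_1\eta+G_2\eta^2+\cdots$.

A series $\sum X_j\eta^j$ has no $\epsilon$ or $\epsilon^3$ term exactly when $X_1=0$ and $X_3+2cX_2=0$. For $X=(\eta^2+p_1\eta+p_2)G$, these conditions become

$$
p_1=-p_2G_1,\qquad p_2D=-(G_1+2c),
$$

where

$$
D=G_3-G_1G_2+2c\,(G_2-G_1^2).\tag{S2}
$$

Hence $W$ is invertible exactly when $D\neq0$, and $p_1$ has the form (10).

Since $\epsilon^2=\eta^2-2c\eta^3+\cdots$, the factor $e^{i\sigma t\epsilon^2}$ contributes exactly $\sigma t[i,s\mathbf k]=2i\sigma ts\mathbf k$ to $D$. The remaining part of $G$ is the product $KH$, where $H=e^{\eta\zeta}h$ and $K=Fe^{-\eta\zeta}$. Their coefficients are

$$
\begin{aligned}
H_1&=\zeta+s\mathbf k,\qquad H_2=\tfrac12\zeta^2+\zeta s\mathbf k,\qquad H_3=\tfrac16\zeta^3+\tfrac12\zeta^2s\mathbf k+B,\\
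K_1&=\gamma_1\mathbf n,\qquad K_2=\gamma_2\mathbf n-\tfrac12\gamma_1^2+i\mu_2y',\\
K_3&=(\gamma_3-\tfrac16\gamma_1^3)\mathbf n-\gamma_1\gamma_2+(\mu_3+\gamma_1\mu_2\mathbf n)\,iy',
\end{aligned}
$$

with

$$
\gamma_1=-\frac{a}{2\mu_0^2},\quad\gamma_2=\frac{a\lambda_0}{2\mu_0^4},\quad\gamma_3=\frac{a(a^2-3\lambda_0^2)}{6\mu_0^6},\quad\mu_2=\frac{a^2}{2\mu_0^3},\quad\mu_3=-\frac{a^2\lambda_0}{2\mu_0^5}.
$$

Substitution in Eq. (S2) gives $D=D_0+E+B-\frac13s^3\mathbf k$, where $G_1=H_1+K_1$ and

$$
E=K_2H_1+K_3-G_1(K_1H_1+K_2)+2c\,(H_2+K_1H_1+K_2-G_1^2).\tag{S3}
$$

We choose $B=\frac13\hat s^2(\hat s\mathbf k+2c)-E_0$, which gives Eq. (10).

At the origin, $\mathbf n=\mathbf k$, $G_1=\hat s\mathbf k$ and $D=\frac13\hat s^2(\hat s\mathbf k+2c)$. So $p_1=3\mathbf k/\hat s$ and $u=a+6/\hat s$.

It remains to bound $D$ from below. For $\zeta=x+iY$, direct expansion gives

$$
9|D_0|^2=R^6+12s^2(x^2+s^2)Y^2+36\sigma^2s^2t^2 .\tag{S4}
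$$

Let $\delta=a/(\lambda_0^2s)\le1/100$. Conditions (9) and $|y'|\le|\zeta|/\mu_1$ imply, for $j=1,2,3$,

$$
|\gamma_j|\le\tfrac12\delta s^j,\qquad|\mu_2y'|\le\tfrac12\delta s|\zeta|,\qquad|\mu_3y'|\le\tfrac12\delta s^2|\zeta|,\qquad|c|\le\delta s .
$$

Since $s\le R$ and $|\zeta|\le R$, we obtain

$$
|K_1|\le\tfrac12\delta R,\qquad |K_2|\le1.01\,\delta R^2,\qquad |K_3|\le1.01\,\delta R^3,
$$

together with $|H_1|=R$, $|H_2|\le R^2$ and $|G_1|\le1.005R$. The four terms of Eq. (S3) therefore give

$$
|E|\le(1.01+1.01+1.52+4.06)\,\delta R^3\le8\delta R^3 .
$$

In particular $|E_0|\le8\delta s^3$. The last term of $D$ in Eq. (10) has modulus at most $2\delta s^3$. By Eq. (S4), $R^3\le3|D_0|$, and so

$$
|D-D_0|\le18\delta R^3\le0.54\,|D_0| .
$$

Thus $D$ never vanishes, and

$$
|u-a|\le2|p_1|\le\frac{2\,(1.025R)(1.005R)}{0.46\,|D_0|} .
$$

Together with Eq. (S4), this proves Eq. (11).

### $S_3$. Proof of part (i)

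*Step 1: a transversality problem.* Write $b=\epsilon A(\epsilon^2)+\epsilon B(\epsilon^2)\mathbf j$, where $A$ and $B$ are now complex polynomials and $B(0)=\beta$. Then

$$
e^{i\sigma t\epsilon^2}h=(1+b^t)\,e^{i\sigma t\epsilon^2},\qquad b^t=\epsilon A+\epsilon B\,e^{2i\sigma t\epsilon^2}\mathbf j .
$$

We work in the $2N$-dimensional left $\mathbb H$-space of series modulo $\epsilon^{2N}$. The series $X(1+b^t)$ is even exactly when $X_o=-X_eb^t$. This means that $X$ lies in the $N$-dimensional subspace

$$
\mathcal E=\{f\,(1-b^t):\ f\text{ even}\}.
$$

By Eq. (S1), condition (6) says that $p(\eta)F\in\mathcal E$, where $p=g^{-1}Pg$. So $W$ is invertible exactly when $F,\eta F,\dots,\eta^{N-1}F$ and a basis of $\mathcal E$ together form a basis of the whole space. The coefficients $p_j$ are then found by expanding $\eta^NF$ in this basis.

*Step 2: rescaling.* Take any sequence of points with $\rho\to\infty$. We also let the parameters vary in a compact subset of $\{\beta\neq0\}$. It suffices to prove invertibility and Eq. (14) along a subsequence of every such sequence. The conclusions then hold uniformly, including in the parameters.

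Substitute $\epsilon=\xi/\rho$, and assume that $\zeta/\rho\to\zeta_*$. Since $|\mathbf n|=1$ and $x/\rho$, $y'/\rho$ are bounded,

$$
(\rho\eta)^jF\longrightarrow\xi^je^{\xi\zeta_*}\tag{S5}
$$

coefficientwise. The oscillations have dropped out of this limit.

*Step 3: the limit of $\mathcal E$.* Put $w=2i\sigma t/\rho^2$. We may assume that $w$ is bounded or that $|w|\to\infty$.

If $w$ is bounded, then $b^t\to0$, and $\mathcal E$ has a basis converging to $1,\xi^2,\dots,\xi^{2N-2}$. In this case we set $l=0$ and $\nu=0$.

If $|w|\to\infty$, we use the Padé approximants of the exponential [15]. For $0\le m\le N-1$ and $L=N-1-m$, the polynomials

$$
q_m=\frac{(-1)^m}{L!}\sum_{k=0}^m\binom mk(N-1-k)!\,(-z)^k,\qquad r_m=\frac{(-1)^m}{L!}\sum_{k=0}^L\binom Lk(N-1-k)!\,z^k
$$

satisfy $q_me^z=r_m+O(z^N)$. Here $q_m$ is monic of degree $m$, and $r_m$ has degree $L$ and leading coefficient $(-1)^mm!/L!$.

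The series $w^{-m}q_m(w\xi^2)(1-b^t)$ form a basis of $\mathcal E$. Modulo $\xi^{2N}$ they equal

$$
w^{-m}q_m(w\xi^2)\Big(1-\frac{\xi A}{\rho}\Big)-w^{-m}r_m(w\xi^2)\frac{\xi B}{\rho}\,\mathbf j
=\big(\xi^{2m}+o(1)\big)-\nu_m\big(\xi^{2N-1-2m}+o(1)\big)\mathbf j ,\tag{S6}
$$

where

$$
\nu_m=(-1)^m\frac{m!}{(N-1-m)!}\,\frac{\beta\,w^{N-1-2m}}{\rho}.
$$

We may assume that each $\nu_m$ has a limit in $\mathbb C\cup\{\infty\}$. Because $|t|\le\rho^3$, the number $\nu_{N/2-1}\propto w/\rho$ is bounded. This is where the evenness of $N$ is used.

Let $l\le N/2-1$ be the smallest index for which $\nu_l$ has a finite limit, and call this limit $\nu$. Since $\nu_{m+1}/\nu_m=O(w^{-2})$, we have $\nu_m\to0$ for $m>l$. For $m<l$, multiply the vector (S6) on the left by $(-\nu_m\mathbf j)^{-1}$.

In both cases, $\mathcal E$ now has a basis that converges to the independent vectors

$$
\xi^{2N-1-2m}\ \ (m<l),\qquad \xi^{2l}-\nu\,\xi^{2N-1-2l}\mathbf j,\qquad \xi^{2m}\ \ (m>l).
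$$

Denote their span by $\mathcal E_*$, and put $n=N-2l\ge2$.

If $\zeta_*=0$, then $|t|/\rho^3\to1$. So $|w|\to\infty$, the limit of $\nu_{N/2-1}$ is nonzero, and all earlier $\nu_m$ diverge. Hence

$$
\zeta_*=0\quad\Longrightarrow\quad n=2\ \text{ and }\ \nu\ne0 .\tag{S7}
$$

*Step 4: the limit problem.* A series lies in $\mathcal E_*$ exactly when it has the form $\xi^{2l}\sum X_j\xi^j$ with

$$
X_1=X_3=\dots=X_{2n-3}=0,\qquad X_{2n-1}+X_0\,\nu\mathbf j=0 .\tag{S8}
$$

So we must find all polynomials $\tilde p$ of degree at most $n$ for which $X=\tilde p(\xi)e^{\xi\zeta_*}$ satisfies Eq. (S8). We show that there is no nonzero solution of degree less than $n$, and we compute the coefficient $\tilde p_1$ of $\xi^{n-1}$ in the monic solution.

If $\zeta_*=0$, Eqs. (S7) and (S8) force $\tilde p$ to be a multiple of $\xi^2$. Then $\tilde p_1=0$.

Now let $\zeta_*\neq0$, and let $\partial$ denote differentiation in $\mathrm{Re}\,z$. Since $X_j=\tilde p(\partial)(z^j/j!)$ at $z=\zeta_*$, Eq. (S8) says that $\tilde p(\partial)$ annihilates the functions

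$$
z,\ z^3,\ \dots,\ z^{2n-3},\qquad f=\frac{z^{2n-1}}{(2n-1)!}+\nu\mathbf j
$$

at that point. The first $n-1$ of them have nonzero Wronskian for $z\neq0$, and they are annihilated by

$$
\mathcal L=z^{1-n}\prod_{k=1}^{n-1}(z\partial-2k+1)=\partial^{n-1}-\frac{n(n-1)}{2z}\,\partial^{n-2}+\cdots .
$$

Division by $\mathcal L$ therefore gives $\tilde p(\partial)=(\alpha_0\partial+\alpha_1)\mathcal L$ at $z=\zeta_*$, with $\alpha_0,\alpha_1\in\mathbb H$. The remaining condition is $\alpha_0\,\partial Z+\alpha_1Z=0$, where

$$
Z=\mathcal Lf=\frac{z^{1-n}}{(2n-1)!!}\big(z^{2n-1}+\Lambda_*\mathbf j\big),\qquad\Lambda_*=-(2n-1)!!\,(2n-3)!!\,\nu .
$$

The quaternion $Z$ is nonzero, so $\alpha_0=0$ forces $\tilde p=0$. For $\alpha_0=1$ we get $\alpha_1=-(\partial Z)Z^{-1}$, and hence

$$
\tilde p_1=-\frac{n(n-1)}{2\zeta_*}-(\partial Z)Z^{-1}=-\frac{(n-1)(n-2)}{2\zeta_*}+\Gamma_n(\zeta_*,\Lambda_*).\tag{S9}
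$$

Here $\Gamma_n$ is the expression (13), regarded as a function of $\zeta$ and $\Lambda_n$.

*Step 5: conclusion.* By Steps 2–4, the $2N$ vectors of Step 1, suitably normalized, converge to a basis. So $W$ is eventually invertible, and $\rho p_1\to\tilde p_1$.

We compare this with the sum in Eq. (14). For each ring index $n'$,

$$
\rho\,\Gamma_{n'}=\Gamma_{n'}\big(\zeta/\rho,\ \Lambda_{n'}/\rho^{2n'-1}\big),\qquad \frac{\Lambda_{n'}}{\rho^{2n'-1}}=-(2n'-1)!!\,(2n'-3)!!\,\nu_{(N-n')/2}.
$$

Therefore $\rho\Gamma_{n'}$ tends to $0$ for $n'>n$, to $\Gamma_n(\zeta_*,\Lambda_*)$ for $n'=n$, and to $-(2n'-1)/\zeta_*$ for $n'<n$. Since

$$
3+7+\dots+(2n-5)=\tfrac12(n-1)(n-2),
$$

these limits add up to the value (S9). When $\zeta_*=0$ they add up to $0$. This proves the first relation in Eq. (14).

For the second, hold $\rho$ fixed and differentiate the rescaled linear system with respect to $x/\rho$. The space $\mathcal E$ does not depend on $x$, and the derivative of $(\rho\eta)^jF$ is $(\rho\eta)^{j+1}F$, which is bounded by Eq. (S5). The inverse of the system is bounded as well, so $\partial_xp_1=O(\rho^{-2})$. As $\mathrm{Re}\,P_1=\mathrm{Re}\,p_1$, Eq. (7) gives the estimate for $S$.

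Finally, for $n\ge4$ we have $\sup_{x,y}|\Gamma_n^\perp|=O(|\Lambda_n|^{-1/(2n-1)})=o(|t|^{-1/3})$. So $p_1^\perp=\Gamma_2^\perp+o(|t|^{-1/3})$ uniformly in $x,y$. Also,

$$
\max_{x,y}2|\Gamma_2^\perp|=2^{5/3}|\Lambda_2|^{-1/3},\qquad|\Lambda_2|=12|\sigma\beta t|/N .
$$

If $a=0$, then $|u|=2|p_1^\perp|$, and Eq. (15) follows. If $a>0$, Eq. (8) gives

$$
|u|=a+2\,\mathrm{Im}(e^{2i\theta}p_1^\perp)+O(|t|^{-2/3}).
$$

The phase $\theta$ runs through a full period on a $y$-interval of fixed length, on which $\Gamma_2^\perp$ changes by $o(|t|^{-1/3})$. So Eq. (15) holds in this case too. ∎

### $S_4$. Proof of parts (ii) and (iii)

*Openness and the bound (16).* Take a point of $\mathcal G$. By $S_3$, there is a $\rho_0$ such that $W$ is invertible on $\{\rho\ge\rho_0\}$ for all nearby parameters. On the compact set $\{\rho\le\rho_0\}$, invertibility persists by continuity. So $\mathcal G$ is open. The entries of $W$ are real analytic, and hence so is the solution. Equation (14) gives $p_1=O(1/\rho)$, and continuity on $\{\rho\le\rho_0\}$ then yields Eq. (16).

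*Full measure.* Suppose that a nonzero polynomial $P$ of degree at most $N$ satisfies (6) at some point $(x,y,t)$. Let $m$ be its order of vanishing at $\eta=0$. The lowest term of $P\Phi h$ has order $m<2N$, so $m$ is even.

Write $P\Phi=\epsilon^m(X_e+X_o)$, where $X_e(0)\neq0$. Condition (6) becomes

$$
b\equiv-X_e^{-1}X_o\pmod{\epsilon^{2N-m}}.\tag{S10}
$$

This determines $b_1,\dots,b_{N-m/2}$ as smooth functions of $(x,y,t)$ and $P$. It leaves $m/2$ quaternions free.

If $W$ is singular at some point, then by fact 1 there is such a $P$ of degree less than $N$. After left multiplication its lowest coefficient is $1$, and it has $N-1-m$ further coefficients. The parameters therefore lie in the image of a smooth map from a space of real dimension

$$
3+4(N-1-m)+2m\le4N-1 .
$$

There are finitely many values of $m$, and each such image has measure zero in $\mathbb H^N=\mathbb R^{4N}$. The set $\{\beta=0\}$ also has measure zero. This proves (ii).

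*Central values.* Now fix $(x,y,t)=(0,0,0)$ and consider monic polynomials $P$ of degree $N$.

Those with $P_N=0$ have $m\ge2$. By Eq. (S10), they satisfy (6) only for parameters in smooth images of spaces of dimension $4(N-m)+2m<4N$. Hence almost every point of $\mathcal G$ has $P_N\ne0$ at the origin.

For $P_N\neq0$, Eq. (S10) with $m=0$ defines the parameters $b(P)$ as rational functions of the real coordinates of $P$. Regard $W$ as a complex $2N\times2N$ matrix. Then $\beta\det W(0,0,0)$, evaluated at $b(P)$, is a rational function of $P$. By the previous paragraph it is not identically zero, so it is nonzero for a dense set of $P$.

For each such $P$, uniqueness in (6) shows that the solution with parameters $b(P)$ has $u(0,0,0)=a-2iP_1^\perp$. These values are dense in $\mathbb C$. The central value depends continuously on the parameters near $b(P)$, and $\mathcal G$ is dense. This proves (iii). ∎
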